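\documentclass[10pt,leqno]{article}
\usepackage{amssymb,amsmath}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{example}[theorem]{Example}
\numberwithin{equation}{section}
\def\C{\mathbb{C}}
\def\F{\mathbb{F}}
\def\K{\mathbb{K}}
\def\LL{\mathcal{L}}
\def\g{\mathfrak{g}}
\def\m{\mathfrak{m}}
\def\ev{{\bar 0}}
\def\od{{\bar 1}}
\DeclareMathOperator{\Gr}{Gr}
\DeclareMathOperator{\Der}{Der}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\ad}{ad}
\DeclareMathOperator{\dv}{div}

\title{Infinite-dimensional primitive Lie superalgebras\\ over a field of characteristic zero}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We classify the maximal open subalgebras of the simple infinite-dimensional linearly compact Lie superalgebras, and the associated primitive pairs, over any field of characteristic zero. Already over $\C$ the answer is larger than the list of Cantarini and Kac. The new subalgebras show that the canonical invariant does not always determine a maximal open subalgebra.
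\end{abstract}

\section*{Introduction}

By a theorem of E.~Cartan \cite{Ca}, an infinite-dimensional Lie algebra of formal vector fields which is transitive and preserves no foliation is one of $W_m$, $S_m$, $H_m$, $K_m$, or is obtained from $S_m$ or $H_m$ by adding the Euler field. In Guillemin's formulation \cite{G1}, \cite{G2}, this is a list of {\em primitive pairs} $(L,M)$. Here $L$ is linearly compact and $M$ is a maximal subalgebra which is {\em fundamental}, that is, open and free of non-zero ideals of $L$. The real case is treated in \cite{Sn}.

The simple infinite-dimensional linearly compact Lie superalgebras $S$ over $\C$ were found by Kac \cite{K}. Their graded maximal open subalgebras were studied in \cite{ChK} and \cite{Sh}; see \cite{LS1}, \cite{LS2} for recent work on the graded problem. Cantarini and Kac \cite{CK1} related primitive superalgebras to simple ones, discovered many non-graded maximal open subalgebras, and gave a list of primitive pairs. They noticed that in their list a maximal open subalgebra of $S$ is determined by its {\em canonical invariant}, the orbit of its image in the quotient of $S$ by a distinguished subalgebra. They raised the problem of proving this a priori.

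In this paper we show that the list of \cite{CK1} is incomplete, and we find the complete one, over every field of characteristic zero. Over $\C$ there are two main additions.

First, let $S=SKO(n,n+1;\beta)$ with $n$ even and $\beta\neq 1,(n-2)/n$, realized by functions of $x_i,\xi_i,\tau$. Let $P\subset S$ consist of the functions vanishing for $x=\tau=0$, and put $w=1+\xi_1\cdots\xi_n$. Then
$$
M^\sim=\C w+\{f\in P\mid [w,f]\in\C w+P\}
$$
is a maximal open subalgebra of codimension $2^{n+1}-2$ which is missing from \cite[Theorem 4.24]{CK1}. For $n\geq4$ it has the same canonical invariant as a maximal subalgebra of codimension $2^{n+1}-3$. So the statement for which an a priori proof was sought is false.

Second, the odd Laplacian $\Delta$ is an outer derivation of $HO(n,n)$ which is omitted, for $n\geq3$, from \cite[Proposition 1.8]{CK1}. We show that $HO(n,n)+\C\Delta$ and $\Der HO(n,n)$ each have $n+1$ classes of fundamental maximal subalgebras.

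Our main result is Theorem \ref{main}, which lists all primitive pairs with $S\subset L\subset\Der S$. Theorem \ref{reduction} builds all infinite-dimensional primitive pairs from these, and Theorem \ref{fields} extends both results to an arbitrary ground field. As in \cite{CK1}, the second step leaves a finite-dimensional subalgebra as a free parameter. Classifying this parameter is a wild problem \cite{LS1}.

The method is the same for the series and for the exceptional superalgebras. The leading terms of negative degree of a fundamental subalgebra $M$ span an odd abelian subspace $U$, and there is a largest graded subalgebra with negative part $U$. The obstructions to conjugating $M$ into it lie in the first cohomology of $U$. They vanish except for one class, which produces $M^\sim$ and its analogue for $HO(n,n)$. The lists of subalgebras in \cite{CK1} are not used in the proof of Theorem \ref{main}.

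Section 1 contains the statement of the classification and the general arguments. Sections 2--4 treat the individual superalgebras. In Section 5 we compare the result with \cite{CK1} and discuss the canonical invariant. Section 6 deals with other ground fields. Until then the ground field is $\C$. All subspaces are graded by parity.

\section{General results on open subalgebras and primitive pairs}

Let $S$ be a simple infinite-dimensional linearly compact Lie superalgebra, and let $D=\Der S$. By \cite{K}, $S$ is one of the superalgebras in Table 1 below. We use their realizations in \cite{CK1}. In view of the known isomorphisms, we replace $W(1,1)$ and $KO(1,2)$ by $K(1,2)$, replace $S(2,1)$ and $SKO(2,3;0)$ by $HO(2,2)$, and replace $SHO^\sim(2,2)$ by $H(2,1)$. We call $S(1,2)$, $SHO(3,3)$ and $SKO(2,3;\beta)$, $\beta\ne0$, {\em small}. Unless otherwise stated they are not counted as members of their series.

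We recall the formulas for the odd series. Let $E$ be the Euler operator in the even variables $x_i$ and the odd variables $\xi_i$, and put
$$
\Xi=\xi_1\cdots\xi_n,\qquad \Phi=\sum x_i\xi_i,\qquad Z=\sum x_i\partial_{x_i},\qquad \Delta=\sum\partial_{x_i}\partial_{\xi_i}.
$$
The superalgebra $HO(n,n)$ consists of the formal functions of $x,\xi$ modulo constants. The superalgebra $KO(n,n+1)$ consists of the formal functions of $x,\xi$ and one more odd variable $\tau$. In both cases the parity is reversed, and the brackets are, respectively,
\begin{align*}
\{f,g\}&=\sum\big(\partial_{x_i}f\,\partial_{\xi_i}g+(-1)^{p(f)}\partial_{\xi_i}f\,\partial_{x_i}g\big),\\
[f,g]&=(2-E)f\,\partial_\tau g+(-1)^{p(f)}\partial_\tau f\,(2-E)g-\{f,g\}.
\end{align*}
Their subalgebras $SHO'$ and $SKO'$ are defined by $\Delta f=0$ and by
$$
\dv_\beta f:=\Delta f+(E-n\beta)\partial_\tau f=0 .
$$
The derived algebra $SHO$ is obtained by omitting the monomial $\Xi$. The derived algebra $SKO$ is obtained by omitting $\Xi$ if $\beta=(n-2)/n$, omitting $\tau\Xi$ if $\beta=1$, and equals $SKO'$ otherwise. Finally, $SHO^\sim=(1+\Xi)SHO'$ for even $n$, and $SKO^\sim=(1+\Xi\tau)SKO'$ for odd $n$ and $\beta=(n+2)/n$.

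\begin{proposition}\label{der}
Modulo $S$, the superalgebra $D$ is as follows.
\begin{itemize}
\item[$(a)$] It is spanned by $E,\Delta$ for $HO(n,n)$, and by $Z$ for $SHO^\sim(n,n)$.
\item[$(b)$] It is spanned by $Z$ for $S(m,n)$, together with $\Xi\partial_{x_1}$ if $m=1$; by the principal grading operator for $H(m,n)$ and $E(5,10)$; by $E,\Phi,\Xi$ for $SHO(n,n)$; and by $\Phi$ and $SKO'$ for $SKO(n,n+1;\beta)$, including $n=2$, $\beta\neq1$. It is $sl_2$ for $S(1,2)$ and $SKO(2,3;1)$, and $gl_2$ for $SHO(3,3)$. In the remaining cases it is zero.
\end{itemize}
\end{proposition}

Part $(b)$ is quoted from \cite[Proposition 1.8]{CK1}, and part $(a)$ corrects the other two entries of that proposition. It is classical that $\Delta$ is a derivation of $\{\,,\}$ \cite{Ko}; for positive characteristic cf.\ \cite{BL}.

\medskip
\noindent{\bf Proof of $(a)$.} Let $HO(n,n)=\prod_{j\geq-1}\g_j$ be the principal grading. Modulo inner derivations, it suffices to consider a homogeneous derivation $\delta$ commuting with $gl_n\subset\g_0$. Apart from $\g_{-1}$, the $gl_n$-modules $\langle x_i\rangle$ and $\langle\xi_i\rangle$ occur only as $\langle x_i\Phi\rangle$ and $\langle\xi_i\Phi\rangle$, in $\g_1$. If $\delta x_i=ax_i\Phi$ and $\delta\xi_i=b\xi_i\Phi$, then $\delta\{x_1,\xi_1\}=0$ gives
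$$
a(\Phi+x_1\xi_1)=\pm b(\Phi-x_1\xi_1),
$$
so $a=b=0$. After subtracting a combination of $E$ and $\ad\Phi$ we may therefore assume $\delta\g_{-1}=0$.

If $\delta\neq0$, its first non-zero restriction $\delta|_{\g_j}$ takes values in $\g_{-1}$, by transitivity. Hence $j=1$, and this restriction is a homomorphism of $\g_0$-modules. Since $\Delta(x_i\Phi)=(n+1)x_i$, subtracting a multiple of $\Delta$ makes it non-surjective. As $\g_{-1}$ is irreducible, it then vanishes, and so does $\delta$.

Now let $S=SHO^\sim(n,n)$. The field $Z$ normalizes $S$ and does not lie in $HO(n,n)$. The leading term of a derivation of $S$ is a derivation of $SHO'$. It is determined by its restriction to $SHO$, so it lies in $SHO'+\C Z+\C E$ by $(b)$. Subtracting elements of $S+\C Z$ successively, we reach either zero or a derivation with leading term $cE$, $c\neq0$. The eigenspaces of the latter would give an isomorphism $S\cong SHO'$, which is impossible because $S$ is simple. \hfill$\Box$

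\medskip
We embed $D$ in a graded superalgebra $\LL=\prod_j\LL^j$. We take $\LL=W(m,n)$ for $S(m,n)$; $\LL=K(1,6)$ for $E(1,6)$; $\LL=HO(n,n)+\C E$ for $SHO$ and $SHO^\sim$; and $\LL=KO(n,n+1)$ for $SKO$ and $SKO^\sim$. In all other cases, including the small ones, $\LL=D$. The grading is the principal one, except that for $S(1,2)$, $SHO(3,3)$ and $SKO(2,3;\beta)$ the variables have degrees $(2|1,1)$, $(2,2,2|1,1,1)$ and $(1,1|0,0,1)$. In these three cases the outer derivations have degree $0$.

Put $\LL_j=\prod_{i\geq j}\LL^i$ and $V=\bigoplus_{j<0}\LL^j$. For a subspace $X\subset\LL$, let $\Gr_jX$ be the projection of $X\cap\LL_j$ to $\LL^j$, and put
$$
\Gr X=\prod_j\Gr_jX,\qquad \pi(X)=V\cap\Gr X .
$$
Let $G$ be the group generated by the automorphisms $\exp\ad a$, $a\in D_\ev\cap\LL_0$. This is the group of inner automorphisms of $D$ used in \cite{CK1}, and conjugation means conjugation by $G$.

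If $P$ is an open subalgebra of $\LL$ and $U$ is a finite-dimensional abelian subspace of $\LL_\od$, we put
$$
\LL(U,P)=\text{the largest $\ad U$-stable subspace of } U+P .
$$
We write $\LL(U)=\LL(U,\LL_0)$ and $N_U=D\cap\LL(U)$.

In the odd series let $U_k=\langle x_1,\dots,x_k\rangle$, $0\le k\le n$. Put $v=\Delta$ for $HO$, and $v=1$ for $KO$, $SKO$, $SKO^\sim$, so that $\LL^{-2}=\C v$. If $n$ is even and $S$ is $HO(n,n)$, or $SKO(n,n+1;\beta)$ with $\beta\neq1$, we define
\begin{equation}\label{twisted}
N^\sim=D\cap\LL\big(\C(v+\Xi),\LL(U_n)\big).
\end{equation}

For $S(1,2)$, $SHO(3,3)$, $E(3,6)$ and $E(3,8)$ one has $\LL^{-1}=Q\otimes R$ with $sl(Q)\subset S$ and $\dim R=2$. Here $\dim Q=2$ in the first case and $\dim Q=3$ in the others. We denote by $q,r$ non-zero vectors of $Q,R$.

\begin{table}[ht]
\centering\small
\begin{tabular}{p{4.7cm}|p{6.4cm}}
$S$ & admissible subspaces $U\subset V_\od$\\ \hline
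$W(m,n)$, $S(m,n)$, $H(m,n)$ & all\\ \hline
$K(m,n)$, $E(1,6)$ & isotropic, with $\dim U\neq n/2-1$ if $m=1$\\ \hline
$SHO(n,n)$, $SHO^\sim(n,n)$ & $U_k$ with $k\neq n-1$\\ \hline
$HO(n,n)$, $KO(n,n+1)$,\newline $SKO(n,n+1;\beta)$ & $U_k$ and $\C v\oplus U_k$ with $k\neq n-1$\\ \hline
$SKO^\sim(n,n+1)$ & $U_k$ with $k\neq n-1$; $\C v\oplus U_k$ with $k\leq n-2$\\ \hline
$SKO(2,3;\beta)$ & all\\ \hline
$S(1,2)$, $SHO(3,3)$, $E(3,6)$ & $0$, $Q\otimes r$, $q\otimes R$\\ \hline
$E(3,8)$ & $0$, $\LL^{-3}$, and $A\oplus(Q\otimes r)$, $A\oplus(q\otimes R)$ for any $A\subset\LL^{-3}$\\ \hline
$E(5,10)$ & $0$, abelian lines, maximal abelian subspaces\\ \hline
$E(4,4)$ & all with $\dim U\neq3$
\end{tabular}

\medskip
{\bf Table 1.}
\end{table}

\begin{theorem}\label{main}
Up to conjugation, the primitive pairs $(L,M)$ with $S\subset L\subset D$ are exactly the pairs $(L,L\cap N)$, where $N=N_U$ with $U$ admissible, or $N=N^\sim$, and the following conditions hold:
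\begin{itemize}
\item[$(i)$] $L\subset S+N$;
\item[$(ii)$] $\Delta\in L$ if $N=N_U$ and $\Delta\in U$, and $v+\Xi\in L$ if $N=N^\sim$;
\item[$(iii)$] if $U=0$ and $S$ is $S(1,2)$ or $SHO(3,3)$, then $\Gr_0L$ preserves no non-zero abelian subspace of $\LL^{-1}$.
\end{itemize}
For these pairs $\pi(L\cap N_U)=U$ and $\pi(L\cap N^\sim)=V_\od$. A pair with $N=N^\sim$ is not conjugate to a pair with $N=N_U$.
\end{theorem}

Over $\C$, condition $(iii)$ says that $L/S$ contains $sl_2$. Taking $L=S$ gives all maximal open subalgebras of $S$. The proof rests on three lemmas.

\begin{lemma}\label{even}
Let $S\subset L\subset D$, and let $M$ be a fundamental subalgebra of $L$. Then $M_\ev\subset\LL_0$. In particular, $\pi(M)$ is an abelian subspace of $V_\od$.
\end{lemma}
{\bf Proof} (cf.\ \cite[Lemma 1.2]{K}). The Lie algebra $D_\ev$ acts by formal vector fields in the $m$ even variables, with isotropy subalgebra $D_\ev\cap\LL_0$. In each realization the image of $S_\ev$ contains $W_m$, $S_m$ $(m\geq2)$, $H_m$ or $K_m$. These four algebras restrict to infinite-dimensional spaces of fields along any smooth formal curve. Indeed, the first three contain, for each $i$, the fields $x_i^s\partial_{x_j}$ for some $j$ and all $s$. On $K_m$ the contact form takes arbitrary functions as values.

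Put $M^{(0)}=M$ and $M^{(s+1)}=\{b\in M^{(s)}\mid[b,L]\subset M^{(s)}\}$. These subspaces are open and $M$-stable, and their intersection is zero. By Chevalley's principle \cite{G1}, some $M^{(s)}$ lies in $\LL_0$. If $a\in M_\ev\setminus\LL_0$, then $M^{(s)}_\ev$ vanishes along the integral curve of $a$. Since it has finite codimension in $L_\ev$, this contradicts the first paragraph. \hfill$\Box$

\medskip
The subalgebra $\LL(U)$ is an algebraic form of the stabilizer of a standard ideal in \cite{CK1}. Part $(a)$ of the next lemma is in the spirit of the normalizer argument of \cite{G2}.

\begin{lemma}\label{hull}
$(a)$ $\LL(U,P)$ is an open subalgebra containing $U$.

$(b)$ Let $U=A\oplus B$ be a graded abelian subspace of $V_\od$, with $B=U\cap\LL^{-1}$ and $A$ in lower degrees. Then $\LL(A,\LL(B))=\LL(U)$.

$(c)$ Let $M\subset M'$ be subalgebras with $\pi(M)=\pi(M')=U\subset V_\od$. If $M\subset\LL(U)$, then $M'\subset\LL(U)$.
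\end{lemma}
{\bf Proof.} $(a)$ The subspace $N=\LL(U,P)$ is open because the enveloping algebra $\Lambda(U)$ is finite-dimensional. Since $N=U+N\cap P$, the $U$-stable subspace $[N,N]$ lies in $N+P=U+P$. Hence it lies in $N$.

$(b)$ The left-hand side is a subalgebra between $U$ and $U+\LL_0$, so it lies in $\LL(U)$. Conversely, $\LL(U)\cap\LL_{-1}$ is a $B$-stable subspace of $B+\LL_0$. Hence $\LL(U)$ is an $A$-stable subspace of $A+\LL(B)$.

$(c)$ The subspace $X=M'+\LL(U)$ is $M$-stable and lies in $M+\LL_0$. So $\Gr X$ is a $U$-stable subspace of $U+\LL_0$, and $\Gr X\subset\LL(U)$. As $X\supset\LL(U)$, we get $X=\LL(U)$. \hfill$\Box$

\medskip
Let $P\supset\LL_1$ be a graded subalgebra. Let $U\subset V_\od$ be a graded abelian subspace with $U\cap P=0$, and put $N=\LL(U,P)$. A cocycle is a linear map $c:U\to\LL/N$ with $[u,c(u)]=0$ for all $u\in U$. We call $(U,P)$ {\em rigid} if every even cocycle of degree $d>0$ has the form $u\mapsto[a,u]$ with $a\in(\Gr_dD)_\ev$. For $P=\LL_0$ we simply say that $U$ is rigid.

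The next lemma is a filtered analogue of Richardson's rigidity theorem \cite{R}. Its point is that only the cohomology of $U$ is needed, and not that of the unknown subalgebra.

\begin{lemma}\label{rigid}
Let $(U,P)$ be rigid, and let $M$ be a subalgebra with $\Gr M=U\oplus\Gr(M\cap P)$. Then $gM\subset\LL(U,P)$ for some $g\in\exp\ad(D_\ev\cap\LL_1)$.
\end{lemma}
{\bf Proof.} The subalgebra $\Gr M$ is $U$-stable and lies in $U+P$, so $\Gr M\subset N$. Thus
\begin{equation}\label{approx}
M\cap\LL_j\subset N+\LL_{j+d}\quad\text{for all } j
\end{equation}
holds for $d=1$. Assume it for some $d\geq1$. For $b\in M\cap\LL_j$ with image $\bar b\in\Gr_jM$, let $c(\bar b)\in\LL/N$ be the class of the component of $b$ of degree $j+d$. By (\ref{approx}), the map $c$ is well defined and
$$
c([\bar b,\bar b'])=[c(\bar b),\bar b']+[\bar b,c(\bar b')].
$$
In particular, $c|_U$ is an even cocycle of degree $d$. Conjugation by $\exp\ad a$, $a\in D_\ev\cap\LL_d$, preserves $P$, $\Gr M$ and (\ref{approx}), and it adds $[\bar a,\cdot\,]$ to $c$. So we may assume $c(U)=0$.

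Suppose $c\neq0$, and take $b\in M\cap P$ with $c(\bar b)\neq0$ and $\bar b$ of least degree. Since $U$ has negative degrees, $[U,c(\bar b)]=c([U,\bar b])=0$. Thus $c(\bar b)$ is represented by an element $p\in P$ with $[U,p]\subset N$. Then $N+\C p$ is a $U$-stable subspace of $U+P$, so $p\in N$, a contradiction. Hence $c=0$, and (\ref{approx}) holds for $d+1$. As $N$ is open, finitely many steps give $M\subset N$. \hfill$\Box$

\begin{remark}\label{gamma}\em
Define
$$
\rho:\LL\to\Gamma=\Hom\big(\Lambda(U),\LL/(U+P)\big),\qquad
\rho(a)(u_1\cdots u_s)=[u_1,[\dots[u_s,a]\dots]].
$$
The kernel of $\rho$ is $N$, and $\Gamma$ is a free $\Lambda(U)$-module, so it has no higher cohomology. Therefore $H^1(U,\LL/N)$ is a graded quotient of $(\Gamma/\rho(\LL))^U$.
\end{remark}

\begin{remark}\label{plan}\em
Every non-zero closed ideal of $L$ contains $S$. So an open subalgebra of $L$ is fundamental if and only if it does not contain $S$. The proof of Theorem \ref{main} for a given $S$ has two parts.

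{\em Completeness.} We conjugate an arbitrary fundamental subalgebra $M$ into one of the listed $N$, in such a way that $(ii)$ holds. If $M$ is maximal, then $M=L\cap N$ and $L=S+M$, which gives $(i)$.

{\em Maximality.} Let $M=L\cap N_U$ satisfy $(i)$ and $(ii)$. If $S$ is graded, then $U\subset M$, so $\pi(M)=U$. For $SHO^\sim$ and $SKO^\sim$ this equality is checked in Section 3. Suppose that $M\subsetneq M'\subsetneq L$. Then $M'$ is fundamental by $(i)$. By Lemmas \ref{even} and \ref{hull}$(c)$, $\pi(M')$ is a $\Gr_0M$-stable abelian subspace of $V_\od$ which properly contains $U$. A vector $w\in V_\od$ cannot lie in $\pi(M')$ if there is an odd $a\in\Gr M$ with $[a,w]\notin\LL_0$. We then say that $a$ {\em excludes} $w$. Note that an element of $\LL_0$ commuting with $U$ belongs to $\LL(U)$.
\end{remark}

We close this section with the reduction of arbitrary primitive pairs to those of Theorem \ref{main}. It replaces \cite[Theorem 1.9]{CK1}; see Remark \ref{split}. Let $\Lambda=\Lambda(s)$ be the Grassmann algebra on $\eta_1,\dots,\eta_s$, with maximal ideal $\m$. For $X\subset D$ put $X[s]=X\otimes\Lambda+W(0,s)$, which is a $\Lambda$-module.

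\begin{theorem}\label{reduction}
Up to isomorphism, the infinite-dimensional primitive pairs are exactly the pairs $(L,L\cap M'[s])$, where $(L',M')$ is a pair from Theorem \ref{main}, $s\ge0$, and $L$ is a subalgebra of $L'[s]$ such that $S\otimes\Lambda\subset L$ and $\Lambda L=L'[s]$.
\end{theorem}
{\bf Proof.} Let $X$ be an open subalgebra of $D[s]$ with transitive projection to $W(0,s)$. Then $\Lambda X$ is a subalgebra. We need two facts about it.

First, $\Lambda X$ is conjugate to $X'[s]$ for some subalgebra $X'\subset D$. Indeed, it contains lifts $\nabla_i$ of the $\partial_{\eta_i}$, hence the element $\sum\eta_i\nabla_i=\varepsilon+a$, where $\varepsilon=\sum\eta_i\partial_{\eta_i}$ and $a\in D\otimes\m$. The eigenvalues of $\ad\varepsilon$ on the nilpotent subalgebra $D\otimes\m$ are positive. So an element of $\exp\ad(D\otimes\m)_\ev$, which is $\Lambda$-linear, carries $\varepsilon+a$ to $\varepsilon$. After this conjugation $\Lambda X$ is graded by $\ad\varepsilon$. It therefore contains the $\partial_{\eta_i}$, and a $\Lambda$-stable subalgebra containing them has the form $X'[s]$.

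Second, if $\Lambda X\supset S\otimes\Lambda$, then $X\supset S\otimes\Lambda$. Indeed, $\{a\in S\otimes\Lambda\mid\Lambda a\subset X\}$ is open and stable under $X$ and $\Lambda$, hence under $\Lambda X$. It is thus an open ideal of $S\otimes\Lambda$, and so it is all of $S\otimes\Lambda$.

Now let $(L,M)$ be primitive. By \cite[Theorem 1.5]{CK1}, we have $S\otimes\Lambda\subset L\subset D[s]$ for some $S$ and $s$, and the projection of $L$ to $W(0,s)$ is transitive. Since $L=M+S\otimes\Lambda$, both facts apply to $M$. After conjugation, $\Lambda M=M'[s]$ with $M'$ open and $M'\not\supset S$, and $\Lambda L=L'[s]$ with $L'=M'+S$. By maximality $M=L\cap M'[s]$. A subalgebra $M''$ strictly between $M'$ and $L'$ would give the subalgebra $L\cap M''[s]$ strictly between $M$ and $L$. So $(L',M')$ is primitive.

Conversely, let $M=L\cap M'[s]$ be as in the statement. Then $L=M+S\otimes\Lambda$ and $M\supset(M'\cap S)\otimes\Lambda$, whence $\Lambda M=M'[s]$. If $M\subset X\subsetneq L$, then $\Lambda X=X'[s]$ with $X'\supset M'$, and $X'\neq L'$ by the second fact. So $X'=M'$ and $X=M$. Finally, let $J$ be a non-zero ideal of $L$. The closure of $[J,S\otimes\Lambda]$ is non-zero and stable under $\Lambda$ and $L'[s]$, so it equals $S\otimes\Lambda$. Thus $J\not\subset M$. \hfill$\Box$

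\section{Maximal open subalgebras of $\boldsymbol{W(m,n)}$, $\boldsymbol{S(m,n)}$, $\boldsymbol{H(m,n)}$, $\boldsymbol{K(m,n)}$ and $\boldsymbol{E(1,6)}$}

We begin with a computation which serves all ten series and $E(1,6)$. Let $U\subset\LL^{-1}_\od$ be abelian.

If $\LL=W(m,n)$, choose linear coordinates $y,z$ such that $U=\langle\partial_y\rangle$. Then
\begin{equation}\label{W}
\LL(U)=\{X\mid X\text{ preserves the ideal }(z)\},\qquad \LL/\LL(U)=\Lambda(y)\otimes\langle\partial_z\rangle .
\end{equation}

In the other cases $\LL^{-1}$ consists of linear generating functions and carries a non-degenerate bilinear form. Let $u$ be a basis of the kernel $U^0$ of this form on $U$, and complete it to a basis $u,\zeta$ of $U$. The $\zeta$ occur only for $H(m,n)$. Let $y$ be isotropic coordinates dual to $u$ and orthogonal to $\zeta$. Let $z$ be a basis of the orthogonal complement of $u,y,\zeta$. The $y$ and $\zeta$ are odd variables. For $\LL=K(m,n)$ or $KO(n,n+1)$, with $t$ the variable of degree $2$, we have
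\begin{equation}\label{K}
\LL(U)=(u,t)+(z)^2,\qquad \LL/\LL(U)=\Lambda(y)\otimes\langle1,z\rangle .
\end{equation}
In the Hamiltonian cases we have, modulo constants,
\begin{equation}\label{H}
\begin{split}
\LL(U)&=\Lambda(\zeta)+(u)+(z)^2+\C E,\\
\LL/\LL(U)&=\Lambda(\zeta)\otimes\big(\Lambda(y)/\C1\oplus\Lambda(y)\otimes\langle z\rangle\big),
\end{split}
\end{equation}
with an extra summand $\C\Delta$ in the quotient if $S=HO(n,n)$.

To check these formulas, note that the subspace proposed for $\LL(U)$ is $U$-stable and lies in $U+\LL_0$. On the quotient by it, $U$ acts by the partial derivatives in $y$ and $\zeta$. No non-zero $U$-invariant of the quotient is represented in $U+\LL_0$. Since every non-zero $\Lambda(U)$-module has invariants, the subspace cannot be enlarged.

\begin{proposition}\label{series}
For the ten series and $E(1,6)$, every abelian subspace $U\subset\LL^{-1}_\od$ is rigid.
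\end{proposition}
{\bf Proof.} The summands of the above quotients are free $\Lambda(U)$-modules, with two exceptions. The cohomology $H^1(U,\C\Delta)$ has degree $-1$. Moreover,
$$
H^1\big(U,\Lambda(\zeta)\otimes\Lambda(y)/\C1\big)=H^1(U^0,\Lambda(y)/\C1)=H^2(U^0,\C1)=S^2(U^0)^*\otimes\C1 .
$$
This has degree $0$, since the function $1$ has degree $-2$. So every even cocycle of degree $d>0$ is the coboundary of some $a\in\LL^d_\ev$, which matters only modulo $\LL(U)$.

The monomials spanning $\LL/\LL(U)$ have zero divergence in each of the special series. Hence they lie in $\Gr D$ whenever $S\neq E(1,6)$. For $E(1,6)$ they have degree at most $1$, and none of positive degree is even. \hfill$\Box$

\begin{theorem}
Theorem \ref{main} holds for $W(m,n)$, $S(m,n)$, $H(m,n)$, $K(m,n)$ and $E(1,6)$.
\end{theorem}
{\bf Proof.} Here $V_\od\subset\LL^{-1}$. By Proposition \ref{series} and Lemma \ref{rigid}, a fundamental subalgebra $M$ is conjugate into $N_U$, where $U=\pi(M)$. Suppose $\LL=K(1,n)$ and $\dim U=n/2-1$. Then $z$ may be taken to consist of two isotropic odd coordinates $z_\pm$, and $(z)^2\subset(z_+)$. So $\LL(U)\subset\LL(U\oplus\C z_+)$. This proves completeness.

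For maximality let $w\in V_\od\setminus U$. For $W(m,n)$ and $S(m,n)$, take an odd linear coordinate $\eta$ killed by $U$ but not by $w$. Then $\eta\partial_{x_1}$ excludes $w$. For $H(m,n)$, and for $K(m,n)$ with $m>1$, take an odd $\eta$ orthogonal to $U$ but not to $w$. Then $p\eta$ excludes $w$, where $p$ is an even coordinate of degree $1$.

For $K(1,n)$ and $E(1,6)$, in the notation of Remark \ref{plan}, $\pi(M')/U$ would be a non-zero isotropic subspace of $U^\perp/U$ stable under $so(U^\perp/U)$. This forces $\dim U^\perp/U=2$, which is the excluded case. \hfill$\Box$

\section{Maximal open subalgebras of $\boldsymbol{HO(n,n)}$, $\boldsymbol{KO(n,n+1)}$ and their special subalgebras}

In this section $S$ is one of $HO$, $SHO$, $SHO^\sim$, $KO$, $SKO$, $SKO^\sim$. The group $SL_n\subset G$ moves any subspace of $\LL^{-1}_\od$ to some $U_k$. The subalgebra $P_k=\LL(U_k)$ is given by (\ref{K}) or (\ref{H}), where $u_i=x_i$ and $y_i=\xi_i$ for $i\leq k$, and $z$ consists of the $x_j,\xi_j$ with $j>k$. Since $\xi_n^2=0$, we have $P_{n-1}\subset P_n$.

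Suppose that $\LL^{-2}=\C v\neq0$. Let $\mu\neq1,\Xi$ be one of the monomials spanning $\LL/P_k$, and choose $j$ such that $\xi_j$ does not divide $\mu$. Put $b_\mu=x_j\xi_j\mu/(1+\deg_{x_j}\mu)$. No product $x_i\xi_i$ divides $\mu$, so $\Delta\mu=0$ and $\Delta b_\mu=\mu$. Define
\begin{equation}\label{amu}
a_\mu=b_\mu\ \text{ if } v=\Delta,\qquad
a_\mu=\tfrac12\big(\tau\mu-(|\mu|-n\beta)b_\mu\big)\ \text{ if } v=1 .
\end{equation}
Here $|\mu|$ is the number of factors of $\mu$, and for $KO$ any $\beta$ will do. In the second case $\dv_\beta a_\mu=0$. Hence in both cases
\begin{equation}\label{primitive}
a_\mu\in P_k\cap\Gr S,\qquad [v,a_\mu]=\mu .
\end{equation}

The monomial $\Xi$ behaves differently. It never occurs in $\Delta f$. Its coefficient in $\dv_\beta f$ is therefore $n(1-\beta)$ times the coefficient of $\tau\Xi$ in $f$. So, for $\beta\neq1$, elements of $SKO'$ do not involve $\tau\Xi$. Consequently, $\Xi$ does not occur in $[v,f]$ if $f\in HO$, or if $f\in SKO'$ and $\beta\neq1$.

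\begin{example}\label{new}\em
Let $n$ be even, and let $S'$ be $HO(n,n)+\C\Delta$, or $SKO'(n,n+1;\beta)$ with $\beta\neq1$. For $c\in\C$ the element $v_c=v+c\,\Xi$ of $S'$ is odd, and $[v_c,v_c]=0$. Put
$$
M_c=S'\cap\LL(\C v_c,P_n)=\C v_c+\{f\in S'\cap P_n\mid[v_c,f]\in\C v_c+P_n\}.
$$
Then $M_1=S'\cap N^\sim$, and $M_0=S'\cap N_{V_\od}$ by Lemma \ref{hull}$(b)$.

The space $\LL/P_n$ has dimension $2^n$. It is spanned by $v$ and the non-constant monomials in $\xi$, and $\Xi$ spans its top degree. For such a monomial $\mu\neq\Xi$, the bracket $[\Xi,a_\mu]$ has higher degree than $\Xi$. Hence
\begin{equation}\label{vc}
[v_c,a_\mu]\equiv\mu \pmod{P_n}.
\end{equation}
Since $[v_c,x_i]=\pm c\,\mu_i$, where $\mu_i=\prod_{j\ne i}\xi_j$, we get $x_i\mp c\,a_{\mu_i}\in M_c$. Thus $\pi(M_c)=V_\od$ for all $c$.

The codimension of $M_c$ in $S'$ is $2^n-1$ plus the rank of
$$
\ad v_c:\ S'\cap P_n\longrightarrow\LL/(\C v_c+P_n).
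$$
By (\ref{vc}), the image contains the $2^n-2$ monomials $\mu\neq1,\Xi$. For $c=0$ it does not contain $\Xi$. On the other hand, the element $\Phi$, respectively $\tau+\beta\Phi$, of $S'\cap P_n$ acts on $v$ and $\Xi$ with eigenvalues differing by $n$, respectively $n(1-\beta)$. So the map is surjective for $c\neq0$. We conclude that
\begin{equation}\label{codim}
\dim S'/M_0=2^{n+1}-3,\qquad \dim S'/M_1=2^{n+1}-2 .
\end{equation}
The same computation applies to $SKO(2,3;\beta)\subset KO(2,3)$.
\end{example}

\begin{theorem}
Theorem \ref{main} holds for the six odd series.
\end{theorem}
{\bf Proof.} For $SHO^\sim$ and $SKO^\sim$ we lift elements of $\Gr S$ to $S$ by multiplying them by $1+\Xi$ and $1+\Xi\tau$, respectively. By (\ref{K}) and (\ref{H}), elements of $P_k$ lift to elements of $P_k$. In $KO(n,n+1)$, Lemma \ref{hull}$(b)$ gives
$$
\LL(\C1\oplus U_k)=\Lambda(\tau)+(u)+(z)^2 .
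$$
For $k\leq n-2$ we have $\Xi\in(z)^2$, so this subalgebra is also preserved by the lifting. Thus $\Gr(S\cap N_U)=\Gr S\cap\LL(U)$ for admissible $U$. In particular $\pi(L\cap N_U)=U$ in these two cases as well.

{\em Completeness.} Let $M$ be fundamental. Since $\pi(M)$ is abelian, $M\cap\LL_{-1}$ is a subalgebra. By Proposition \ref{series} and Lemma \ref{rigid} we may assume that it lies in $P_k$. As $P_{n-1}\subset P_n$, we may take $k\neq n-1$. If $M\subset\LL_{-1}$, we are done.

Otherwise $M=\C(v+f)+M\cap P_k$ with $f\in\LL_{-1}$ odd. Expand $f$ modulo $P_k$ in monomials $\mu$. By (\ref{primitive}), conjugating by the exponential of a multiple of $a_\mu$, or of its lift, removes the term $\mu\neq\Xi$. This conjugation preserves $P_k$, and its other effects on $f$ are of higher degree. Proceeding by increasing degree, we obtain
$$
M=\C(v_c+p)+M\cap P_k,\qquad v_c=v+c\,\Xi,\quad p\in P_k .
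$$
We may take $c=0$ if $k\leq n-2$, since then $\Xi\in P_k$. We have $c=0$ if $n$ is odd, by parity. If $n$ is even and $\tau\Xi\in D$, that is, for $KO$ and for $\beta=1$, we remove $c$ by means of $\tau\Xi\in P_n$. So $c\neq0$ can remain only when $k=n$ and $N^\sim$ is defined. In that case $GL_n\subset G$ rescales $c$ to $1$.

The element $[v_c+p,v_c+p]$ lies in $M_\ev\subset P_k$, so $[v_c,p]\in P_k$. For $b\in M\cap P_k$ we have
$$
[v_c,b]=[v_c+p,b]-[p,b]\in\C v_c+P_k .
$$
As $(\ad v_c)^2=0$, it follows that $M\subset\LL(\C v_c,P_k)$. Thus $M$ lies in $N_{\C v\oplus U_k}$ or in $N^\sim$. Condition $(ii)$ holds: in the cases where it applies, the odd part of $D\cap P_k$ lies in $S$, so $v_c\in L$.

It remains to rule out $k=n$ for $SKO^\sim$. An element of $(1+\Xi\tau)SKO'$ with constant term $1$ contains $\Xi\tau$ with coefficient $1$. So $[1,p]=2\partial_\tau p$ involves $\Xi$, and does not lie in $P_n$.

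{\em Maximality.} Let $U$ be admissible, with $U\cap\LL^{-1}=U_k$. Suppose $w=\sum c_ix_i$ has $c_j\neq0$ for some $j>k$. Then $k\leq n-2$, and $\xi_j\xi_l$ excludes $w$ for any $l>k$ with $l\neq j$. If $v=1\notin U$, then $a_{\xi_1}$ excludes $v$. If $v=\Delta\notin U$, then $L\subset S+\C E$ by $(i)$, so $v\notin\pi(L)$. By Remark \ref{plan}, $L\cap N_U$ is maximal.

Finally, let $M=L\cap N^\sim$. By $(ii)$ we have $L\supset S'$, so $\pi(M)=V_\od$ by Example \ref{new}. Let $M\subset M'\subsetneq L$. Then $M'$ is fundamental by $(i)$, so $\pi(M')=V_\od$. Applying Lemma \ref{hull}$(c)$ to $M\cap\LL_{-1}\subset M'\cap\LL_{-1}$, we get $M'\cap\LL_{-1}\subset P_n$. So $M'$ is a $v_1$-stable subspace of $\C v_1+P_n$, and $M'=M$. The last assertion of Theorem \ref{main} follows from (\ref{codim}), because $G$ preserves $S'$. \hfill$\Box$

\section{Maximal open subalgebras of the small and the exceptional superalgebras}

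In this section $\LL=D$, so rigidity means that $H^1(U,\LL/N)$ has no even part of positive degree.

\begin{theorem}\label{sko2}
Theorem \ref{main} holds for $SKO(2,3;\beta)$.
\end{theorem}
{\bf Proof.} Here $V=\LL^{-1}$, with $V_\ev=\langle\xi_1,\xi_2\rangle$ and $V_\od=\langle1,\Xi\rangle$. Formula (\ref{amu}) gives elements $a_{\xi_i}\in\LL^0$ and $a_{x_i}\in\LL^1$ of $S$. For $\{i,j\}=\{1,2\}$ we have
$$
[1,x_i]=0,\qquad [\Xi,x_i]=\pm\xi_j,\qquad [1,a_{\xi_i}]=\xi_i,\qquad [1,a_{x_i}]=x_i .
$$
The only even component of positive degree in $\Gamma$ is $\Hom(\Lambda^2U,V_\ev)$, for $U=V_\od$. It is spanned by the $\rho(a_{x_i})$. So every $U$ is rigid, by Remark \ref{gamma}, and completeness follows.

The span of the $x_i$ and $a_{\xi_i}$ maps onto $\Hom(V_\od,V_\ev)$. For $w\notin U$ it therefore contains an element which commutes with $U$ and excludes $w$. \hfill$\Box$

\medskip
For the next two theorems the grading is consistent, that is, $\LL^j$ has parity $j$. Call an abelian subspace $B\subset\LL^{-1}$ {\em full} if $[B,[B,\LL^1]]\subset B$. In that case
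$$
\LL(B)=B+\{a\in\LL^0\mid[a,B]\subset B\}+\LL_1 .
$$
By consistency, for any subalgebra $M$:
\begin{equation}\label{full}
\text{if $B$ is full, $\Gr_0M$-stable and contains $\Gr_{-1}M$, then } M\cap\LL_{-1}\subset\LL(B).
\end{equation}

\begin{theorem}
Theorem \ref{main} holds for $S(1,2)$, $SHO(3,3)$, $E(3,6)$ and $E(3,8)$.
\end{theorem}
{\bf Proof.} In these cases $\LL^0=gl(Q)\oplus sl(R)$, and the bracket on $\LL^{-1}$ is
$$
[q\otimes r,q'\otimes r']=(q\wedge q')\otimes(r\wedge r').
$$
An abelian subspace consists of tensors of rank at most one. So it equals some $q\otimes R$ or lies in some $Q\otimes r$.

As an $sl(Q)\oplus sl(R)$-module, $\LL^1$ is $Q\otimes R$ if $\dim Q=2$, and is contained in $Q\otimes Q\otimes R$ if $\dim Q=3$. Let $B$ be $q\otimes R$ or $Q\otimes r$. Then $B$ is the eigenspace in $\LL^{-1}$ of the largest eigenvalue $\lambda$ of an element ${\rm diag}(1,-1)$ or ${\rm diag}(2,-1,-1)$ of $sl(Q)$ or $sl(R)$. The eigenvalues of this element on $\LL^1$ are at least $-\lambda$. Hence $B$ is full.

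Let $M$ be fundamental, and put $A=\Gr_{-3}M$. This is zero unless $S=E(3,8)$, where $\LL^{-3}=R$. Put $B=Q\otimes r$ if $0\neq\Gr_{-1}M\subset Q\otimes r$, or if $\Gr_{-1}M=0$ and $A=\C r$. Otherwise put $B=\Gr_{-1}M$, which is $0$ or $q\otimes R$. Then $A\oplus B$ is admissible and $B$ is $\Gr_0M$-stable. By (\ref{full}), $M\cap\LL_{-1}\subset P:=\LL(B)$. This proves completeness for the first three superalgebras.

For these three, $Q\otimes r$ and $q\otimes R$ are maximal abelian in $V_\od$, so they give maximal subalgebras. If $U'\subset\LL^{-1}$ is abelian and $\Gr_0L$-stable, then $U'+L\cap\LL_0$ is a subalgebra. Together with Remark \ref{plan}, this shows that $L\cap\LL_0$ is maximal exactly when there is no such $U'\neq0$. This is condition $(iii)$, and it always holds for $E(3,6)$.

Now let $S=E(3,8)$. Its even part consists of vector fields $X$, $sl(R)$-valued functions $g\otimes b$ and closed $2$-forms $\sigma$ in three variables. Its odd part consists of $R$-valued functions and $2$-forms. We need only the following brackets \cite[\S10]{CK1}, where $r,r'\in R$ and $X_\sigma$ is the divergence-free field corresponding to $\sigma$:
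\begin{gather*}
[X,r]=-\tfrac12\dv X\otimes r,\qquad [g\otimes b,r]=g\otimes br,\\
[\sigma,r]=\sigma\otimes r,\qquad [r,\sigma\otimes r']=(r\wedge r')X_\sigma .
\end{gather*}
We claim that $(A,P)$ is rigid. The even components of positive degree in $\Gamma$ are
$$
\Hom(A,\LL^{-1}/B),\qquad \Hom(\Lambda^2A,\LL^{-2}),\qquad \Hom(\Lambda^2A,\LL^0/\Gr_0P),
$$
of degrees $2$, $4$ and $6$. The first lies in $\rho(\LL)$ by the first two brackets. By the other two, $[R,[R,\LL]]$ contains all divergence-free fields. So the second component lies in $\rho(\LL)$, and so does the third unless $A=R$ and $B=Q\otimes r$.

In this remaining case choose a standard basis $e,h,f$ of $sl(R)$ with $hr=r$. The third component is spanned by the map $\nu:r\wedge fr\mapsto f$. If $\nu$ were $A$-invariant modulo $\rho(\LL)$, there would be an odd $a$ with $[r,a]\equiv f$ modulo $P$. This is impossible, since $h$ has only the eigenvalues $\pm1$ on $\LL_\od$. The claim follows from Remark \ref{gamma}. By Lemmas \ref{rigid} and \ref{hull}$(b)$, $M$ is conjugate into $\LL(A,P)=N_{A\oplus B}$.

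For maximality, let $M=N_{A\oplus B}$ and let $M'$ be as in Remark \ref{plan}. Then $\Gr_{-1}M'=B$. Indeed, either $B$ is maximal abelian in $\LL^{-1}$, or $B=0$ and $M\supset\LL^0$, which acts irreducibly on $\LL^{-1}$. So $\pi(M')$ contains some $w\in R\setminus A$. Choose $r$ independent of $w$ with $A\subset\C r$, and a constant form $\sigma\neq0$. Then $\sigma\otimes r$ lies in $\LL^1\subset P$ and commutes with $A$. It thus lies in $M$, and it excludes $w$. \hfill$\Box$

\begin{theorem}
Theorem \ref{main} holds for $E(5,10)$.
\end{theorem}
{\bf Proof.} The odd elements are the closed $2$-forms $\omega=\sum_{i<j}\omega_{ij}dx_i\wedge dx_j$. Their bracket is the wedge product, regarded as a vector field. An abelian subspace $U\subset\LL^{-1}=\Lambda^2\C^5$ consists of decomposable forms. Up to conjugation, it lies in $dx_1\wedge\C^5$ or equals $\Lambda^2\langle dx_1,dx_2,dx_3\rangle$.

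Abelian subspaces of dimension at most one are full. So is $dx_1\wedge\C^5$, because the fields $[dx_1\wedge dx_j,\omega]$ annihilate $x_1$. If $U\subset dx_1\wedge\C^5$ has dimension at least two, its stabilizer in $\LL^0$ preserves $\C dx_1$. In all these cases (\ref{full}) gives completeness.

Let $U=\Lambda^2\langle dx_1,dx_2,dx_3\rangle$. For $\omega\in\LL^1$ and $i<j\leq3$, the field $[dx_i\wedge dx_j,\omega]$ preserves $U$ if and only if $\omega_{45}\in\langle x_1,x_2,x_3\rangle$. So this condition defines $\LL(U)\cap\LL^1$. The forms in $[U,\LL^2]$ have $\omega_{45}=0$, whence $\LL(U)\supset\LL_2$. An even cocycle $c$ of positive degree therefore takes values in $\LL^1/(\LL(U)\cap\LL^1)$. Each basis vector $u=dx_i\wedge dx_j$ of $U$ acts injectively on this space, so $[u,c(u)]=0$ gives $c=0$. Thus $U$ is rigid.

Maximality is clear if $U$ is maximal abelian, and also if $U=0$, since $\LL^{-1}$ is irreducible. Let $U=\C\,dx_1\wedge dx_2$. A larger subspace preserved by the stabilizer of $U$ contains $dx_1\wedge dx_3$ and $dx_2\wedge dx_4$, so it is not abelian. \hfill$\Box$

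\begin{theorem}
Theorem \ref{main} holds for $E(4,4)$.
\end{theorem}
{\bf Proof.} The even part is $W_4$ and the odd part consists of $1$-forms, with
$$
[X,\omega]=L_X\omega-\tfrac12(\dv X)\omega,\qquad [\omega,\omega']=d\omega\wedge\omega'+\omega\wedge d\omega' .
$$
The space $V_\od$ consists of the constant forms. For $u\in V_\od$,
\begin{equation}\label{e44}
[u,\omega]=u\wedge d\omega,\qquad d[X,u]=\tfrac12u\wedge d\dv X .
\end{equation}
The field $[u,\omega]$ is divergence-free. Hence three successive brackets with $V_\od$ annihilate $\omega$, and $\LL(U)$ contains all odd elements of degree at least $2$. So we need only consider even cocycles of degrees $1$ and $2$.

Lift a cocycle of degree $1$ to a linear map $c:U\to\LL^0_\od$. Then $u\wedge dc(u)=0$ for all $u\in U$. The exterior algebra of $V_\od$ is a free $\Lambda(U)$-module, so $dc(u)=u\wedge\lambda$ for a constant form $\lambda$. Take a quadratic field $X$ with $d\dv X=2\lambda$. Then $c(u)-[X,u]$ is closed, hence lies in $\LL(U)$.

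In degree $2$ the even part of $\Gamma$ is $\Hom(\Lambda^3U,V_\od/U)$, which vanishes unless $\dim U=3$. For $U=\langle dx_1,dx_2,dx_3\rangle$ it is spanned by $\rho(x_4^3\partial_{x_4})$. Indeed, successive brackets with $dx_3$, $dx_2$, $dx_1$ give non-zero multiples of $x_4^2dx_3$, $x_4\partial_{x_1}$, $dx_4$. Thus every $U$ is rigid.

If $\dim U=3$, then (\ref{e44}) shows that $\LL(U)$ lies in
$$
\{X\mid X(0)=0,\ (d\dv X)(0)=0\}\oplus\{\omega\mid(d\omega)(0)=0\}.
$$
This subspace is $V_\od$-stable, so $\LL(U)\subset\LL(V_\od)$. This proves completeness.

Maximality is clear for $U=V_\od$. If $\dim U\leq2$ and $w\notin U$, choose a plane $\langle u_1,u_2\rangle\supset U$ not containing $w$. A form $\omega\in\LL^0$ with $d\omega=u_1\wedge u_2$ commutes with $U$ and excludes $w$. \hfill$\Box$

\medskip
This completes the proof of Theorem \ref{main}.

\section{The new primitive pairs and the canonical invariant}

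A subalgebra of $S$ is called {\em regular} if it is stable under a maximal torus of $D$. In this section we allow $n=2$ in $SKO(n,n+1;\beta)$.

\begin{corollary}\label{count}
$(a)$ Let $n\geq2$ be even and $\beta\neq1,(n-2)/n$. Then $SKO(n,n+1;\beta)$ has $2n+1$ conjugacy classes of maximal open subalgebras. These are the $2n$ regular classes of \cite[Theorem 4.24]{CK1} and the class of $M^\sim$, which is not regular.

$(b)$ For every other $S$, the list of maximal open subalgebras in \cite{CK1} is complete.

$(c)$ Each of $HO(n,n)+\C\Delta$ and $\Der HO(n,n)$ has $n+1$ conjugacy classes of fundamental maximal subalgebras if $n$ is even. If $n$ is odd, the subalgebra $N^\sim$ is absent and there are $n$ classes.
\end{corollary}
{\bf Proof.} The numbers are obtained by counting the $G$-orbits in Table 1 and adding $N^\sim$ where it is defined and $(ii)$ holds. For $SKO(2,3;\beta)$ with $\beta\neq1$, the group $G$ acts on $\langle1,\Xi\rangle$ by the diagonal matrices. There are five orbits of subspaces, and $M^\sim$ corresponds to $\C(1+\Xi)$. Outside case $(a)$, the numbers for $L=S$ agree with those of \cite{CK1}.

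The maximal tori of $D$ are conjugate \cite[Theorem 1.7]{CK1}, and the standard one contains $\tau$. For $n=2$ the orbit of $\C(1+\Xi)$ contains no $\tau$-stable line. For $n\geq4$ a $\tau$-stable conjugate of $M^\sim$ would be graded. It would then lie in $S\cap N_{V_\od}$, and equal it by maximality, contrary to (\ref{codim}). So $M^\sim$ is not regular. \hfill$\Box$

\medskip
Thus the count $n+1$ quoted in the Introduction refers to even $n$. The gap in \cite{CK1} is Remark 4.23, which asserts that all maximal open subalgebras of $SKO(n,n+1;\beta)$ are regular.

\begin{corollary}
Two maximal open subalgebras $M,M'$ of $S$ for which $\pi(M)$ and $\pi(M')$ lie in one $G$-orbit are conjugate, with exactly one family of exceptions. This consists of $S\cap N^\sim$ and $S\cap N_{V_\od}$ in $S=SKO(n,n+1;\beta)$, for even $n\geq4$ and $\beta\neq1,(n-2)/n$.
\end{corollary}
{\bf Proof.} This is immediate from Theorem \ref{main}. \hfill$\Box$

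\medskip
For the exceptional family, the canonical subalgebra of \cite{CK1} is $S\cap\LL_0$. Both subalgebras therefore have canonical invariant $V_\od$.

\begin{remark}\label{split}\em
According to \cite[Theorem 1.9(b)]{CK1}, a fundamental maximal subalgebra of $S\rtimes\mathfrak a_0$ contains the algebra $\mathfrak a_0$ of outer derivations. This can fail even up to conjugation. Take $n\geq4$ even, $\beta=(n-2)/n$, $L=S+\C\Xi$ and $M=L\cap N^\sim$. Then $M\cap\LL_0\subset L\cap P_n\subset S$, whereas all conjugates of $\Xi$ lie in $\LL_0\setminus S$.
\end{remark}

\section{Primitive pairs over an arbitrary field}

Let $\F$ be a field of characteristic zero. A bar denotes completed extension of scalars to the algebraic closure $\bar\F$. The classification of simple superalgebras and the structure theory quoted above hold over $\bar\F$ \cite[\S1]{CK2}. So do Sections 1--4, with $G$ the identity component of the automorphism group.

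Let $S$ be an {\em $\F$-form}, that is, a linearly compact Lie superalgebra over $\F$ such that $\bar S$ is in Table 1. Put $D=\Der S$. We use two facts from \cite{CK2}. The first is that the six odd series, without their small members, have only the standard forms. The second is that the filtration of $\bar S$ chosen in Section 1 is invariant under all automorphisms \cite[Theorem 3.4 and \S4]{CK2}. The argument there involves only subalgebras invariant under inner automorphisms, so it is not affected by Corollary \ref{count}.

This filtration is stable under the Galois group. Indeed, if the standard model of $\bar S$ is defined over $\mathbb Q$, a semilinear automorphism is the product of a linear one and the standard Galois action. Otherwise $\bar S=SKO(n,n+1;\beta)$, with $n\ge2$ and $\beta$ irrational. Then $\bar S\cap\LL_0$ is the unique open subalgebra of least codimension, by \cite[Theorem 11.2]{CK1} and (\ref{codim}), and the filtration is its only irreducible Weisfeiler filtration.

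If $\bar S$ is graded, the class of the grading operator in $\Gr_0\bar D$ is fixed by the Galois group. A lift of this class to $D$ defines a grading over $\F$, which is conjugate over $\bar\F$ to the standard one. So $V$ and the subalgebras $N_U$, for $\F$-subspaces $U$, are defined over $\F$.

\begin{theorem}\label{fields}
$(a)$ Theorem \ref{main} holds for every $\F$-form $S$, with conjugation by automorphisms of $S$, and with condition $(iii)$ applied to $\F$-subspaces. The admissible $U$ are the $\F$-subspaces such that $\bar U$ is in Table 1, together with the following ones. If $\bar S$ is $K(1,n)$ or $E(1,6)$, one adds the isotropic subspaces for which $U^\perp/U$ is an anisotropic plane.

$(b)$ Up to isomorphism, the infinite-dimensional primitive pairs over $\F$ are exactly the pairs $(L,L\cap M'[s])$ of the following kind. The field $\K$ is a finite extension of $\F$, the superalgebra $S$ is a $\K$-form, and $(L',M')$ is a pair over $\K$ as in $(a)$. The Grassmann algebra $\Lambda$ is taken over $\K$, and $L$ is an $\F$-subalgebra of $L'[s]$ such that $S\otimes_\K\Lambda\subset L$ and $\Lambda L=L'[s]$.
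\end{theorem}
{\bf Proof.} $(a)$ If $M$ is fundamental, so is $\bar M$, because the largest ideal of $\bar L$ in $\bar M$ is Galois stable. Hence Lemma \ref{even} applies.

Each conjugation in Lemma \ref{rigid} and in Section 3 is found by solving linear equations with coefficients in $\F$. These are solvable over $\bar\F$, hence over $\F$. The linear changes of variables in Section 3 are available in the standard forms.

In some cases we replaced a component of $\pi(M)$ by a larger subspace: by $U_n$, by $Q\otimes r$, by $dx_1\wedge\bar\F^5$, or by $V_\od$. This subspace is canonically determined by $\pi(M)$. It is therefore Galois stable, and so defined over $\F$. The only other enlargement was from $U$ to $U\oplus\bar\F z_+$ in Section 2. It can be made over $\F$ exactly when the plane $U^\perp/U$ is isotropic. This proves completeness.

A subalgebra which is maximal over $\bar\F$ is maximal over $\F$. In the two remaining cases, an anisotropic plane and $U=0$ under condition $(iii)$, no $\F$-subspace can serve as $\pi(M')$ in Remark \ref{plan}.

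$(b)$ Let $(L,M)$ be an infinite-dimensional primitive pair. Choose a maximal subalgebra $M_1\supset\bar M$ of $\bar L$. Let $J_1$ be the largest ideal of $\bar L$ in $M_1$, and let $J_1,\dots,J_l$ be its distinct Galois conjugates. The conjugates of $M_1$ intersect in $\bar M$, so $\bigcap J_i=0$. Thus each $\bar L/J_i$ is infinite-dimensional and primitive. It has a smallest non-zero closed ideal $S_i\otimes\Lambda(s)$, whose centralizer is zero.

For $j\neq i$ we have $J_j\not\subset J_i$, since a finite group permutes these ideals transitively. Taking iterated brackets, we see that $\bigcap_{j\neq i}J_j$ embeds in $\bar L/J_i$ as a non-zero closed ideal. So $\bar L$ contains the Galois stable ideal $\bigoplus_iS_i\otimes\Lambda(s)$, with zero centralizer. This ideal is $\bar I$ for a closed ideal $I$ of $L$.

The centroid of $I$ becomes $\Lambda(s)^l$ over $\bar\F$, with the factors permuted transitively. It is therefore a Grassmann algebra $\Lambda$ over a field $\K$ of degree $l$ over $\F$, and $S=I/\m I$ is a $\K$-form. The $\partial_{\eta_i}$ lift to derivations $\nabla_i$ of $I$, since they do over $\bar\F$. The derivation $\sum\eta_i\nabla_i$ acts as $j$ on $\m^jI/\m^{j+1}I$. Its kernel is thus a copy of $S$, and $I=S\otimes_\K\Lambda$.

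Hence $S\otimes_\K\Lambda\subset L\subset D[s]$, and the projection of $\K L$ to $W(0,s)$ is transitive. The proof of Theorem \ref{reduction} now applies in both directions, with this $\Lambda$ and with $X$ an $\F$-subalgebra. \hfill$\Box$

\medskip
For example, the real form of $K(1,2h)$ attached to a quadratic form of signature $(h+1,h-1)$ has a maximal open subalgebra whose complexification is not maximal.

\end{document}
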